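\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amssymb}

\def\xv{\boldsymbol{x}}
\def\Xv{\boldsymbol{X}}
\def\hv{\boldsymbol{h}}
\def\uv{\boldsymbol{u}}
\def\vv{\boldsymbol{v}}
\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\newenvironment{proof}{\begin{IEEEproof}}{\end{IEEEproof}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}
\title{The product rule yields the multi-antenna coded-caching gains for finite file sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the broadcast channel with $L$ transmit antennas and $K$ users who each cache a fraction $\gamma$ of the library, Lampiris and Elia proved that the sum-DoF $L+K\gamma$ is achievable with subpacketization $\binom{K/L}{K\gamma/L}$. We prove their theorem with one application of the product rule of differentiation. A file is a polynomial, a cache holds a partial derivative of each file, and the transmitter runs ordinary cache-free zero-forcing with polynomials in place of symbols. The resulting signals are those of Lampiris and Elia, but the proof needs no schedule of cliques and no sorting of interfering subfiles into cached and nulled ones. Nor does the mechanism depend on users having identical caches. Over a large finite field, the same identity in anticommuting variables gives the same delay and subpacketization, with high probability, when every user picks a coded cache independently at random.
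\end{abstract}

\section{Introduction}\label{sec:intro}
\IEEEPARstart{C}{oded} caching, due to Maddah-Ali and Niesen~\cite{MN14}, lets one transmission serve several users who want different files. Each of $K$ users first stores a fraction $\gamma$ of a library, and later uses this content to cancel the data meant for others. With one transmit antenna, the number of users served at a time (the sum degrees of freedom, or sum-DoF) rises from $1$ to $1+K\gamma$. The price is the \emph{subpacketization}: the scheme cuts every file into $\binom{K}{K\gamma}$ subfiles.

\subsection{Subpacketization with multiple transmitters}
With $L$ antennas or servers, the works in~\cite{SMK16,NMA17} raised the sum-DoF to $L+K\gamma$, using even more subfiles. Lampiris and Elia~\cite[Theorem~1]{LE18} then showed that when $L$ divides $K$ and $K\gamma$, this sum-DoF needs only
\[ S_L=\binom{K/L}{K\gamma/L} \]
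subfiles. Their proof, the simplest earlier one that we know, forms groups of $L$ users with a common cache and schedules cliques of groups as in~\cite{MN14}. It then removes interference in two stages, using the caches across groups and zero-forcing (ZF) within a group.

The theorem was later recovered from multi-antenna placement delivery arrays~\cite{NPR22,YWCC22}. In~\cite{NPR22}, for instance, one concatenates $L$ copies of the array that describes~\cite{MN14}, verifies four combinatorial conditions, and applies a general decoding theorem. The work in~\cite{ZBE22} adapted the scheme to finite SNR and to other precoders. Each of these treatments assigns subfiles to transmissions, and then determines which interfering subfiles a receiver has cached and which are left to the precoder.

Algebraic descriptions have appeared in neighboring problems. Indexing signal dimensions by monomials is familiar from interference alignment~\cite{CJ08}. For a single antenna, Tuninetti~\cite{Tun26} writes files as polynomials and caches their restrictions to hyperplanes. This reproduces the placement of~\cite{MN14} for whichever users turn out to be active, after which a known delivery is applied. Alternating signs were introduced into the delivery of~\cite{MN14} in~\cite{WSJTC21}, and exterior algebra is used to build regenerating codes in~\cite{DLW20}. We have not seen the product rule used as the decoder of a caching scheme.

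\subsection{Preview of results and paper outline}
Our proof can be summarized as follows: \emph{cache a derivative, transmit a product, and differentiate what is received.} Its only input is the equation saying that ZF works \emph{without} caches, and it uses no result on coded caching. It gives the theorem in full, with uncoded placement, one-shot linear delivery, arbitrary requests and time-varying channels.

\paragraph*{Paper outline}
Section~\ref{sec:model} gives the model and Section~\ref{sec:scheme} the argument. Section~\ref{sec:main} states the theorem, compares the proof with the earlier ones, and gives a version without common caches. Section~\ref{sec:conclusions} concludes. The appendix concerns only the version without common caches.

\subsection{Notation}
We write $\delta_{kj}$ for the Kronecker delta, and $[m]F$ for the coefficient of a monomial $m$ in a polynomial $F$. A monomial is \emph{squarefree} if it is a product of distinct variables. Bold symbols have $L$ components, one per antenna.

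\section{System and channel model}\label{sec:model}
The setting is that of~\cite{LE18}. A transmitter with $L$ antennas holds $N$ files $W_1,\dots,W_N$ of $f$ bits each. Each of $K$ single-antenna users fills a cache of $\gamma Nf$ bits, where $0\le\gamma<1$, and user $k$ afterwards requests a file $W_{R_k}$. In each channel use, user $k$ observes
\[ y_k=\hv_k^T\xv+w_k, \]
where $\xv\in\mathbb{C}^L$ has average power at most $P$ and $w_k$ is unit-power Gaussian noise. The channels $\hv_k$ are known to all nodes, and they are either fixed or stationary and ergodic. As usual for ZF, any $L$ of them are linearly independent almost surely.

The delay $T$ is the worst-case delivery time in units of $f/\log_2P$ channel uses, as $f\to\infty$ and then $P\to\infty$. The sum-DoF is $K(1-\gamma)/T$.

Noise is handled by the single-user coding theorem~\cite[Ch.~5]{TV05}. On a channel $y=as+w$ whose gain $a$ is known to the receiver, random Gaussian codebooks of power $Q$ achieve every rate below $\E\log_2(1+|a|^2Q)$. If $a\ne0$ almost surely, this is at least $(1-o(1))\log_2Q$ by Fatou's lemma. We encode all subfiles with one such codebook, of power $Q=P/K^2$. A subfile is identified with its codeword, and formulas are read symbol by symbol.

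\section{Description of the scheme}\label{sec:scheme}
Let $n=K/L$ and $r=K\gamma/L$ be integers, and let $z_1,\dots,z_n$ be variables.

\paragraph{The cache-free code}
Without caches, the transmitter would take the users $L$ at a time, serving user $k$ in round $g(k)=\lceil k/L\rceil$. The precoder $\vv_k$ of this user is its column in the inverse of the channel matrix of that round, scaled to unit norm. We mark round $g$ by the variable $z_g$, and put $\uv_k=z_{g(k)}\vv_k$ and $\partial_k=\partial/\partial z_{g(k)}$. In its own round a user hears only its own symbol, that is,
\begin{equation}\label{eq:zf}
\partial_k(\hv_k^T\uv_j)=a_k\delta_{kj},\qquad a_k\neq0 .
\end{equation}

\paragraph{Subpacketization and caching}
Cut each file $W_i$ into $\binom nr$ equal subfiles, and regard it as the polynomial that has these subfiles as the coefficients of the squarefree monomials of degree $r$. User $k$ caches
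\begin{equation}\label{eq:cache}
\partial_kW_1,\ \dots,\ \partial_kW_N .
\end{equation}
In other words, it stores the subfiles whose monomial contains $z_{g(k)}$. These make up a fraction $r/n=\gamma$ of each file.

\paragraph{Transmission}
Apply the cache-free code to the requested polynomials, to get
\begin{equation}\label{eq:X}
\Xv=\sum_{j=1}^K\uv_jW_{R_j}.
\end{equation}
Send the vector $[\mu]\Xv$ for each of the $\binom n{r+1}$ squarefree monomials $\mu$ of degree $r+1$.

\paragraph{Decoding}
By the product rule and~\eqref{eq:zf},
\begin{equation}\label{eq:key}
\partial_k(\hv_k^T\Xv)=a_kW_{R_k}+\sum_{j=1}^K(\hv_k^T\uv_j)\,\partial_kW_{R_j}.
\end{equation}
User $k$ knows the last sum from~\eqref{eq:cache}. If it lacks the subfile $[m]W_{R_k}$, then $\mu=mz_{g(k)}$ is squarefree, and the coefficient of $m$ on the left of~\eqref{eq:key} is $\hv_k^T[\mu]\Xv$. Up to noise, this is what the user received in transmission $\mu$. One subtraction therefore leaves it with
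\begin{equation}\label{eq:scalar}
a_k\,[m]W_{R_k}+w_k .
\end{equation}

\subsection{Example of scheme}
Take $K=4$, $L=2$ and $\gamma=1/2$, so that $n=2$ and $r=1$. Let the requests be $A,B,C,D$, where $A=A_1z_1+A_2z_2$ and so on. Then
\[ \Xv=z_1(\vv_1A+\vv_2B)+z_2(\vv_3C+\vv_4D), \]
and only $[z_1z_2]\Xv$ is sent. User 1 caches $A_1,B_1,C_1,D_1$, and~\eqref{eq:key} reads
\[ \partial_1(\hv_1^T\Xv)=a_1A+z_1a_1A_1+z_2\hv_1^T(\vv_3C_1+\vv_4D_1). \]
The coefficient of $z_2$ gives $A_2$. One transmission of half a file thus serves all four users.

\section{Main results}\label{sec:main}
We now state the theorem, under the same divisibility conditions as in~\cite{LE18}.

\begin{theorem}[Lampiris and Elia~\cite{LE18}]\label{thm:main}
Suppose that $L$ divides $K$ and $K\gamma$. Then subpacketization $S_L=\binom{K/L}{K\gamma/L}$ suffices for the delay
\[ T=\frac{K(1-\gamma)}{L+K\gamma}, \]
and hence for the sum-DoF $L+K\gamma$.
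\end{theorem}

\begin{proof}
Use the scheme of Section~\ref{sec:scheme}, forming~\eqref{eq:X} in each channel use with the current precoders. Each instance of~\eqref{eq:scalar} involves a single channel use, so it holds even if the channel varies. A transmission is a sum of at most $K$ terms of power $P/K^2$, so its power is at most $P$. By~\eqref{eq:scalar}, every missing subfile arrives over an interference-free scalar channel, on which it is decodable in time $1/\binom nr$. Therefore
\[ T=\binom n{r+1}\Big/\binom nr=\frac{n-r}{r+1}=\frac{K(1-\gamma)}{L+K\gamma}. \]
\end{proof}

\subsection{Comparison with the earlier proofs}
Three steps of the arguments in~\cite{LE18,NPR22,YWCC22} no longer have to be carried out.
\begin{itemize}
\item \emph{Scheduling.} Those proofs specify, by cliques or by an array, which users each transmission serves and which subfile each of them gets. Here the multiplication in~\eqref{eq:X} does this, and we never determine the set of users that a transmission serves.
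\item \emph{Sorting the interference.} Those proofs split the unwanted terms into two classes, and give a separate argument for each. In~\eqref{eq:key} all $K$ terms are treated alike. The derivative falls either on the precoder, where the cache-free equation~\eqref{eq:zf} applies, or on the file, where it produces the cache.
\item \emph{Accounting.} The DoF in~\cite{LE18} comes from counting the users per transmission and checking that no subfile is repeated. Here the whole requested file appears in~\eqref{eq:key}, and the delay is a ratio of two numbers of monomials.
\end{itemize}

\begin{remark}
Expanding~\eqref{eq:X} gives the transmissions of~\cite{LE18}, up to scaling and the numbering of users. We thus claim a simpler proof of Theorem~\ref{thm:main}, and not a new scheme for it. The original proof is itself short, so the saving in length is modest. The gain is that the steps above are replaced by one familiar identity.
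\end{remark}

\subsection{Common caches are not needed}
In the earlier proofs, it is essential that the $L$ users of a group hold the same cache. The derivation of~\eqref{eq:key} does not use this. The rounds served only to supply a solution of~\eqref{eq:zf} in which each $\partial_k$ is a derivative along a coordinate, so that we could ignore monomials with a repeated variable. If the variables anticommute, such monomials vanish by themselves, and each user can differentiate in a direction of its own.

We state this for the noiseless multi-server network of~\cite{SMK16}, where $y_k=\hv_k^T\xv$ with fixed $\hv_k\in\F_q^L$. Files are strings over $\F_q$, and the delay is the number of channel uses divided by the file length. We make no claim here about the Gaussian channel.

\begin{theorem}\label{thm:general}
Let $1\le r<n$ be integers and let $\gamma=r/n$. To each nonzero $\varphi\in\F_q^n$ one can assign a linearly coded cache of normalized size $\gamma$, with subpacketization $\binom nr$, such that the following holds. If user $k$ holds the cache of $\varphi_k$, and the $K$ vectors $\hv_k\otimes\varphi_k\in\F_q^{Ln}$ are linearly independent, then any requests can be served with delay $(n-r)/(r+1)$.
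\end{theorem}
\begin{proof}
See the appendix, which repeats Section~\ref{sec:scheme} with a change of sign.
\end{proof}

\begin{corollary}\label{cor:random}
Let $n=K/L$ and $r=K\gamma/L\ge1$ be integers, and let any $L$ of the $\hv_k$ be linearly independent. If the users draw their $\varphi_k$ independently and uniformly from $\F_q^n$, then with probability at least $1-K/q$ they attain the delay and subpacketization of Theorem~\ref{thm:main} for all requests.
\end{corollary}
\begin{proof}
The $K\times K$ determinant with rows $\hv_k\otimes\varphi_k$ is a polynomial of degree $K$ in the entries of the $\varphi_k$. It is not identically zero: when $\varphi_k$ is the $g(k)$th unit vector, the matrix is block diagonal up to a permutation, with invertible blocks. By the Schwartz--Zippel lemma~\cite{Sch80}, a nonzero polynomial of degree $K$ over $\F_q$ vanishes at a uniformly random point with probability at most $K/q$. Outside this event, Theorem~\ref{thm:general} applies.
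\end{proof}

\begin{example}
Over $\F_5$, take $K=4$, $L=2$ and $\gamma=1/2$. Let the channels be $(1,0)$, $(0,1)$, $(1,1)$, $(1,2)$, and let the $\varphi_k$ be $(1,0)$, $(0,1)$, $(1,1)$, $(1,3)$. From a file $(A_1,A_2)$ the users cache $A_1$, $A_2$, $A_1+A_2$ and $A_1+3A_2$ respectively, so no two caches are equivalent. The vectors $\hv_k\otimes\varphi_k$ are $(1,0,0,0)$, $(0,0,0,1)$, $(1,1,1,1)$ and $(1,3,2,1)$. They are independent, so one transmission of half a file again serves all four users.
\end{example}

\begin{remark}
In Corollary~\ref{cor:random}, a user can fill its cache without knowing which other users will be present. For $L=1$, this was already achieved in~\cite{Tun26} by a different, deterministic construction.
\end{remark}

\section{Conclusions}\label{sec:conclusions}
We have derived the sum-DoF $L+K\gamma$ at subpacketization $\binom{K/L}{K\gamma/L}$ from two facts: zero-forcing works without caches, and derivatives obey the product rule.

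\subsection{Intuition on design}
A receiver of the cache-free code decodes by differentiating, and this works because the data symbols are constants. When the symbols become polynomials, the only new terms are their derivatives, so derivatives are what the receiver should store. There is one variable for each round of the cache-free code. Antennas shorten that code from $K$ rounds to $K/L$, and this is why they reduce the subpacketization from $\binom K{K\gamma}$ to $\binom{K/L}{K\gamma/L}$.

\section{Appendix}
\subsection{Anticommuting variables: proof of Theorem~\ref{thm:general}}
Let $V=\F_q^n$, and view each nonzero $\varphi$ as a linear functional on $V$. Symbol by symbol, regard each file as an element of the exterior power $\Lambda^rV$, which has dimension $\binom nr$.

For each $\varphi$, fix $e\in V$ with $\varphi(e)=1$. Every element of the exterior algebra of $V$ can be written uniquely as $W=A+e\wedge B$, with $A$ and $B$ in the exterior algebra of $\ker\varphi$. Define $\partial_\varphi W=B$, the usual contraction. For $u=\varphi(u)e+u'\in V$ we have $u\wedge W=u'\wedge A+e\wedge(\varphi(u)A-u'\wedge B)$, which gives the product rule
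\begin{equation}\label{eq:signed}
\partial_\varphi(u\wedge W)=\varphi(u)A-u'\wedge B=\varphi(u)W-u\wedge\partial_\varphi W .
\end{equation}

The cache of $\varphi$ consists of $\partial_\varphi W_1,\dots,\partial_\varphi W_N$. These lie in $\Lambda^{r-1}(\ker\varphi)$, whose dimension is $\binom{n-1}{r-1}=\gamma\binom nr$, as required.

By hypothesis, the $K$ functionals $\uv\mapsto\varphi_k(\hv_k^T\uv)$ on $V^L$ are independent. Hence there are $\uv_1,\dots,\uv_K\in V^L$ with $\varphi_k(\hv_k^T\uv_j)=\delta_{kj}$. The transmitter sends the $\binom n{r+1}$ coefficient vectors of
\[ \Xv=\sum_{j=1}^K\uv_j\wedge W_{R_j}\in(\Lambda^{r+1}V)^L \]
in a fixed basis, which takes time $\binom n{r+1}/\binom nr=(n-r)/(r+1)$. User $k$ receives $\hv_k^T\Xv$, and by~\eqref{eq:signed} it recovers
\[ W_{R_k}=\partial_{\varphi_k}(\hv_k^T\Xv)+\sum_{j=1}^K(\hv_k^T\uv_j)\wedge\partial_{\varphi_k}W_{R_j}. \]
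\hfill$\blacksquare$

\end{document}
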